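\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Lane--Emden system with two operators]{Lane--Emden system with two elliptic operators and failure of Liouville theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Lane--Emden system whose two equations are
driven by different elliptic operators with constant coefficients. We show
that the Lane--Emden conjecture, recently proved for the Laplacian, does
not extend to this system. In every dimension $n\geq5$ there are positive
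entire solutions strictly below the critical hyperbola, for operators
arbitrarily close to the Laplacian. As a consequence, subcritical a priori
bounds fail in bounded domains. We also construct subcritical entire
solutions of a cooperative system of Schr\"odinger type in every dimension
$n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Lane--Emden system with two operators:
\begin{equation}
\left\{
\begin{array}{rll}
-\tr(A_1D^2u)=&v^p \quad\quad &\mbox{in}\ \R^n,\medskip\\
-\tr(A_2D^2v)=&u^q \quad\quad &\mbox{in}\ \R^n,\medskip\\
u,\,v>&0 \quad\quad &\mbox{in}\ \R^n,
\end{array}
\right.\label{gen}
\end{equation}
where $n\geq3$, $p,q>0$, $pq>1$, and $A_1,A_2$ are constant, symmetric,
positive definite matrices. Set
$$D(p,q):=\frac{n}{p+1}+\frac{n}{q+1}-(n-2).$$
The curve $D=0$ is the critical hyperbola. The pair $(p,q)$ is called
subcritical, or below the hyperbola, if $D(p,q)>0$.

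The case $A_1=A_2=I$ has a long history. Positive radial solutions exist
exactly when $D\leq0$, see Mitidieri \cite{M1}, \cite{M2} and Serrin and
Zou \cite{SZ}, \cite{SZ1}. The Lane--Emden conjecture asserts that there
is no positive solution at all when $D>0$. It was proved for
$p,q<\frac{n+2}{n-2}$ by de Figueiredo and Felmer \cite{FF}, for $p=1$ by
Lin \cite{Lin}, for $n=3$ in \cite{SZ} and \cite{PQS}, and for $n=4$ by
Souplet \cite{S}. The full conjecture, for all $p,q>0$, was proved recently
in \cite{O}. Another proof is given by Mitidieri \cite{M3}, and the
fractional version is due to Mei and Wei \cite{MW}.

A main use of such Liouville theorems is the blow-up method of Gidas and
Spruck \cite{GS1}. For a single equation the method applies to any
uniformly elliptic operator with continuous coefficients. Indeed, the
blow-up freezes the coefficients, a linear change of variables turns the
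frozen operator into the Laplacian, and the Liouville theorem of \cite{GS}
gives the whole subcritical range. For a system, the frozen problem is
(\ref{gen}), and in general only one of the two operators can be turned
into the Laplacian. The known nonexistence results which allow different
operators are those valid for supersolutions. For (\ref{gen}) they require
\begin{equation}
\max\Big\{\frac{2(p+1)}{pq-1},\ \frac{2(q+1)}{pq-1}\Big\}\geq n-2,
\label{serrin}
\end{equation}
see \cite{M2} and \cite{SZ} for the Laplacian, and Quaas and Sirakov
\cite{QuS} and Armstrong and Sirakov \cite{AS} for general operators. To
our knowledge, no pair $(p,q)$ between (\ref{serrin}) and the hyperbola
was known for which (\ref{gen}) has a solution, and it has been open
whether the Lane--Emden conjecture holds for (\ref{gen}). We show that it
does not.

We first normalize the operators. Choose $c>0$ such that
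$\tr\big((cA_1+A_2)^{-1}(cA_1-A_2)\big)=0$, and then coordinates in which
$cA_1+A_2=2I$. Since $pq\neq1$, the constant $c$ can be absorbed by
multiplying $u$ and $v$ by constants. Thus (\ref{gen}) is equivalent to
\begin{equation}
\left\{
\begin{array}{rll}
L_Bu=&v^p \quad\quad &\mbox{in}\ \R^n,\medskip\\
L_{-B}v=&u^q \quad\quad &\mbox{in}\ \R^n,
\end{array}
\right.\label{main}
\end{equation}
where
$$L_Bu:=-\Delta u-\tr(BD^2u),\qquad B=B^T,\qquad \tr B=0.$$
Here $B=0$ if and only if $A_1$ and $A_2$ are proportional. Throughout the
paper, $B$ denotes a symmetric matrix with zero trace,
$|B|^2=\tr B^2$ and $\jx=(1+|x|^2)^{1/2}$. We write $f\asymp g$ if $f/g$
lies between two positive constants. Our main result is

\begin{theorem}\label{th1}
Let $n\geq5$. There are $\delta>0$ and $\kappa>0$, depending only on $n$,
and a smooth function $q=q(p,B)$ on $\{|p-1|<\delta,\ |B|<\delta\}$, such
that (\ref{main}) has a smooth positive solution with
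$$u\asymp\jx^{2-p(n-2)},\qquad v\asymp\jx^{2-n},$$
and
\begin{equation}
D\big(p,q(p,B)\big)=(1-p)\,|B|^2\,\big(\kappa+O(|B|+|p-1|)\big).
\label{exp}
\end{equation}
Moreover, $(p,q(p,B))$ lies strictly below the critical hyperbola whenever
$B\neq0$ and $p<1$.
\end{theorem}

Hence the conjecture fails for every pair of operators which are close to
each other but not proportional. The exponents for which it fails fill an
open set.

\begin{corollary}\label{cor}
Let $n\geq5$. There is $c>0$ such that, whenever
$$1-c<p<1\quad\mbox{and}\quad 0<D(p,q)<c(1-p),$$
problem (\ref{gen}) has a bounded solution for some $A_1$, $A_2$.
\end{corollary}

These entire solutions do arise as blow-up limits of the Dirichlet
problem. Therefore no bound which depends only on the domain, the
exponents, and the ellipticity and smoothness of the coefficients can hold
in the whole subcritical range.

\begin{theorem}\label{th2}
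Let $n\geq5$, $1-\delta<p<1$, $0<|B|<\delta$ and $q=q(p,B)$. Let $\Omega$
be a smooth bounded domain with $0\in\Omega=-\Omega$, for instance a ball.
Then there are $t_j\to1$ and positive classical solutions of
\begin{equation}
\left\{
\begin{array}{rll}
L_{t_jB}u_j=&v_j^p \quad\quad &\mbox{in}\ \Omega,\medskip\\
L_{-t_jB}v_j=&u_j^q \quad\quad &\mbox{in}\ \Omega,\medskip\\
u_j=v_j=&0 \quad\quad &\mbox{on}\ \partial\Omega
\end{array}
\right.\label{dir}
\end{equation}
such that $u_j(0)\to\infty$.
\end{theorem}

The condition $p<1$ is tied to the particular coupling in (\ref{main}).
For other couplings the same phenomenon occurs in all dimensions $n\geq3$.
Consider the system of Schr\"odinger type
\begin{equation}
\left\{
\begin{array}{rll}
L_Bu=&u^rv^p \quad\quad &\mbox{in}\ \R^n,\medskip\\
L_{-B}v=&u^pv^r \quad\quad &\mbox{in}\ \R^n.
\end{array}
\right.\label{sch}
\end{equation}
If $B=0$, $p\geq r\geq0$ and $1<p+r<\frac{n+2}{n-2}$, it has no bounded
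positive solution. This is contained in the work of Montaru, Sirakov and
Souplet \cite{MSS}, which extends that of Quittner and Souplet \cite{QS}.
For different operators we prove

\begin{theorem}\label{th3}
Let $n\geq3$ and $0\leq d<1$. For every sufficiently small $B\neq0$ there
are $p,r>0$ with
$$p-r=d\quad\mbox{and}\quad 1<p+r<\frac{n+2}{n-2}$$
such that (\ref{sch}) has a smooth positive solution with
$u,v\asymp\jx^{2-n}$. As $B\to0$, $p+r\to\frac{n+2}{n-2}$.
\end{theorem}

In $\R^3$ both exponents in Theorem \ref{th3} are larger than $2$ for
small $B$. We stress that we do not determine the full Liouville range for
(\ref{gen}). In particular, we do not decide whether (\ref{gen}) can have
a solution below the hyperbola when $p,q\geq1$. For $p>1$, formula
(\ref{exp}) places our solutions above the hyperbola.

Our solutions are perturbations of the standard bubbles, with the exponent
treated as an unknown. That a change of the operator can move a critical
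exponent is known for the Pucci operators from the work of Felmer and
Quaas \cite{FQ}. Perturbation of the Lane--Emden system from $p=1$ was
used, for another purpose, by Kim and Pistoia \cite{KP}. The main point
here is to find the direction in which the exponent moves. There is no
shift of first order in $B$, and for $p=1$ there is no shift at all, since
the system is then the variational equation $L_BL_{-B}u=u^q$. We find the
sign from exact identities of Rellich--Pohozaev type (cf.\ \cite{M1}).
They express the shift through the radial variation of the ratio of two
potentials of the same source.

The rest of the paper has three parts. In Section 2 we construct the
entire solutions and prove Theorem \ref{th1} and Corollary \ref{cor}.
Section 3 deals with the failure of a priori estimates. Theorem \ref{th3}
is proved in Section 4.

\section{Entire solutions below the critical hyperbola}

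We begin with some notation. Let $X_a$ be the Banach space of continuous
functions on $\R^n$ with
$$\|f\|_a=\sup\jx^a|f(x)|<\infty,$$
and let $X_a^e$ be its subspace of even functions. Let $Y_a$ be the space
of $C^1$ functions with norm $\|f\|_a+\|\nabla f\|_{a+1}$. By the
Arzel\`a--Ascoli theorem, $Y_a$ is compactly embedded in $X_b$ for $b<a$.
For $|B|<1/2$, the fundamental solution of $L_B$ is
$$\Gamma_B(z)=c_n\det(I+B)^{-1/2}\big((I+B)^{-1}z\cdot z\big)^{\frac{2-n}{2}}.$$
We put
$$G_Bf=\Gamma_B*f,\qquad G=G_0,\qquad Z_cf=x\cdot\nabla f+cf.$$
Integrals without a domain are over $\R^n$. Integration by parts gives
\begin{equation}
\int fZ_cg=-\int gZ_{n-c}f\qquad\mbox{if}\ f\in Y_a,\ g\in Y_b,\ a+b>n.
\label{parts}
\end{equation}
Since $\Gamma_B$ is even, $\int fG_Bg=\int gG_Bf$. Being convolutions,
$G_B$ and $G_{-B}$ commute. We use these two facts only for absolutely
convergent integrals.

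\begin{lemma}\label{green}
Let $n\geq3$ and $|B|<1/2$.

\emph{(i)} If $a>2$ and $a\neq n$, then $G_B$ is bounded from $X_a$ to
$Y_{\min\{a,n\}-2}$ and depends smoothly on $B$ in the operator norm.

\emph{(ii)} If $2<\sigma<n$, then
$K_{\sigma,B}h:=\jx^{\sigma-2}G_B(\langle\cdot\rangle^{-\sigma}h)$ is
bounded on $X_0$ and depends smoothly on $(\sigma,B)$ in the operator norm.

\emph{(iii)} If $g\in Y_a$ with $a>2$, then
\begin{equation}
Z_cG_Bg=G_BZ_{c+2}g.\label{comm}
\end{equation}
\end{lemma}

\begin{proof}
For $k=1,2$ and $a>k$, $a\neq n$, we have the elementary estimate
\begin{equation}
\int|x-y|^{k-n}\jy^{-a}\,dy\leq C\jx^{k-\min\{a,n\}}.\label{pot}
\end{equation}
It follows by splitting $\R^n$ into $\{|y|<|x|/2\}$, $\{|x-y|<|x|/2\}$ and
the remaining set. All derivatives in $B$ of $\Gamma_B$ and
$\nabla\Gamma_B$ are bounded by $C|z|^{2-n}$ and $C|z|^{1-n}$
respectively. This gives (i).

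The kernel of $K_{\sigma,B}$ is $\jx^{-2}\rho^\sigma\Gamma_B(x-y)$ with
$\rho=\jx/\jy$. Derivatives in $\sigma$ produce powers of $\log\rho$,
which are bounded by $C(\rho^\epsilon+\rho^{-\epsilon})$. Thus (ii)
follows from (\ref{pot}) with $a=\sigma\pm\epsilon$.

For (iii), differentiate
$(G_Bg)(\lambda x)=\lambda^2G_B[g(\lambda\,\cdot)](x)$ at $\lambda=1$.
\end{proof}

We need one known result, the nondegeneracy theorem of Frank, Kim and
Pistoia \cite{FKP}. The two cases which we use, $p=1$ and $p=q$, go back
to Lu and Wei \cite{LW} and Bianchi and Egnell \cite{BE}.

\begin{lemma}\label{nondeg}
Let $D(p,q)=0$, and let $(U,V)$ be a positive radial ground state of
(\ref{main}) with $B=0$. Suppose that $\phi,\psi$ tend to $0$ at infinity
and
$$-\Delta\phi=pV^{p-1}\psi,\qquad-\Delta\psi=qU^{q-1}\phi\qquad\mbox{in}\ \R^n.$$
Then $(\phi,\psi)$ is a linear combination of
$(Z_{\frac{n}{q+1}}U,Z_{\frac{n}{p+1}}V)$ and
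$(\partial_iU,\partial_iV)$, $i=1,\cdots,n$.
\end{lemma}

In the rest of this section $n\geq5$ and $q_0=\frac{n+4}{n-4}$. The ground
state for $(p,q)=(1,q_0)$ is
$$U=c_0\jx^{4-n},\qquad V=-\Delta U=c_0(n-4)\jx^{-n}(n+2|x|^2),$$
where $c_0>0$ is chosen so that $\Delta^2U=U^{q_0}$. Set $F=U^{q_0}$. Then
$GF=V$ and $GV=U$. Since $\tr B=0$, a direct calculation gives
\begin{equation}
\frac{\tr(BD^2U)}{V}=(n-2)\frac{Bx\cdot x}{n+2|x|^2}.\label{ratio}
\end{equation}

We take the source $f=u^q$ as the unknown. Let
\begin{equation}
v=G_{-B}f,\qquad u=G_B(v^p),\qquad T(f,q,p,B)=u^q.\label{T}
\end{equation}

\begin{proposition}\label{pro1}
The map $T$ is smooth from a neighborhood of $(F,q_0,1,0)$ into
$X^e_{n+1}$, where $f$ varies in $X^e_{n+1}$. For $(p,B)$ near $(1,0)$,
the equations
\begin{equation}
f-T(f,q,p,B)=0,\qquad f(0)-F(0)=0\label{fix}
\end{equation}
have a unique solution $(f,q)$ near $(F,q_0)$. It depends smoothly on
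$(p,B)$, and the derivative of (\ref{fix}) with respect to $(f,q)$ is
invertible at this solution.
\end{proposition}

\begin{proof}
The proof has two steps.

\medskip
\emph{Step 1:} $T$ is smooth.
\medskip

By Lemma \ref{green}(i), $\tilde v=\jx^{n-2}v$ is a smooth function of
$(f,B)$ with values in $X_0$. It is close to $\jx^{n-2}V\asymp1$. Hence
$\tilde v^p$ is smooth in $(f,p,B)$. Let $\sigma=p(n-2)$, which lies in
$(2,n)$ for $p$ near $1$. By Lemma \ref{green}(ii),
$$\tilde u=\jx^{\sigma-2}u=K_{\sigma,B}(\tilde v^p)$$
is smooth with values in $X_0$, and it is close to the constant $c_0$.
Finally, $T=\jx^{-q(\sigma-2)}\tilde u^q$, and $q(\sigma-2)$ is close to
$n+4$. Thus $T$ is smooth with values in $X^e_{n+1}$. We record that, in a
small neighborhood and with uniform constants,
\begin{equation}
v\asymp\jx^{2-n},\qquad u\asymp\jx^{2-\sigma},\qquad q(\sigma-2)>n+2.
\label{size}
\end{equation}

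\medskip
\emph{Step 2:} The derivative in $(f,q)$ is invertible at $(F,q_0,1,0)$.
\medskip

This derivative is the operator on $X^e_{n+1}\times\R$ given by
$$(h,\tau)\mapsto\big(h-q_0U^{q_0-1}G^2h-\tau F\log U,\ \ h(0)\big).$$
The map $h\mapsto U^{q_0-1}G^2h$ is bounded from $X_{n+1}$ to $Y_{n+4}$,
so it is compact on $X_{n+1}$. By the Fredholm alternative, it suffices to
prove injectivity.

Let $(h,\tau)$ be in the kernel, and set $\zeta=Z_{\frac{n-4}{2}}U$. By
(\ref{comm}),
$$G^2(q_0U^{q_0-1}\zeta)=G^2\big(Z_{\frac{n+4}{2}}F\big)=\zeta.$$
Multiplying the first component by $\zeta$ and integrating, we obtain
$\tau\int\zeta F\log U=0$. Differentiating the identity
$$\int U^s\zeta=\Big(\frac{n-4}{2}-\frac{n}{s+1}\Big)\int U^{s+1}$$
at $s=q_0$ yields
\begin{equation}
\int\zeta F\log U=\frac{n}{(q_0+1)^2}\int U^{q_0+1}>0.\label{trans}
\end{equation}
Hence $\tau=0$. Now Lemma \ref{nondeg} applies to $(G^2h,Gh)$. Since $h$
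is even, $G^2h=c\zeta$ and $h=cq_0U^{q_0-1}\zeta$ for some constant $c$.
From $h(0)=0$ and $\zeta(0)>0$ we get $h=0$.

The proposition follows from the implicit function theorem.
\end{proof}

Let $q(p,B)$ and $f$ be given by Proposition \ref{pro1}. The functions
$u,v$ in (\ref{T}) are positive and $C^1$, and they solve (\ref{main}).
Hence they are smooth. By (\ref{size}) and Lemma \ref{green},
$v^p\in Y_\sigma$ and $f=u^q\in Y_{n+1}$.

It remains to locate $q(p,B)$. To this end we compare $v=G_{-B}f$ with the
potential of the same source for the other operator,
$$w:=G_Bf.$$
Both $v$ and $w$ depend smoothly on $(p,B)$ in $Y_{n-2}$, and both equal
$V$ at $(1,0)$. Set
$$E=\int u^{q+1}=\int fG_B(v^p)=\int v^pw.$$

\begin{lemma}\label{poh}
For $q=q(p,B)$ we have
\begin{equation}
D(p,q)E=\int v^pZ_{\frac{n}{p+1}}w
=\frac{n(1-p)}{2(p+1)}E+\int(v^p-v)Z_{\frac n2}w.\label{id}
\end{equation}
\end{lemma}

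\begin{proof}
Let $c=n-2-\frac{n}{p+1}$. On one hand,
$$\int u^qZ_cu=\Big(c-\frac{n}{q+1}\Big)E=-D(p,q)E.$$
On the other hand, by (\ref{comm}) and (\ref{parts}),
$$\int u^qZ_cu=\int fG_BZ_{c+2}(v^p)=\int wZ_{c+2}(v^p)
=-\int v^pZ_{\frac{n}{p+1}}w.$$
This proves the first equality. For the second one, it is enough to show
that $\int vZ_{n/2}w=0$. Put $g=Z_{\frac n2+2}f$. Since $2(n-2)>n$, the
following integrals converge absolutely, and
$$\int vZ_{\frac n2}w=\int G_{-B}f\,G_Bg=\int G_Bf\,G_{-B}g
=\int wZ_{\frac n2}v=-\int vZ_{\frac n2}w.$$
The lemma is proved.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{th1}]
Existence and decay were obtained above. We prove (\ref{exp}) in three
steps.

\medskip
\emph{Step 1:} Factorization of $D$.
\medskip

The last expression in (\ref{id}) vanishes when $p=1$. Therefore
$$D(p,q(p,B))=(1-p)H(p,B)$$
with a smooth function $H$. If $B=0$, then $w=v$ and the middle expression
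in (\ref{id}) vanishes. Thus $H(p,0)=0$.

By the uniqueness in Proposition \ref{pro1}, $H(p,Q^TBQ)=H(p,B)$ for every
orthogonal matrix $Q$. A linear functional on symmetric matrices with this
invariance is a multiple of the trace. Since $\tr B=0$, we infer that
$\nabla_BH(p,0)=0$.

Divide (\ref{id}) by $(1-p)E$ and let $p\to1$. The quotient
$(v^p-v)/(p-1)$ is bounded by $C\jx^{\frac52-n}$, so dominated convergence
gives
\begin{equation}
H(1,B)=\frac n4-\frac1E\int v\log v\;Z_{\frac n2}w.\label{H}
\end{equation}

\medskip
\emph{Step 2:} Symmetrization in $B$.
\medskip

From now on $p=1$. Then $T=(G_BG_{-B}f)^q$ is unchanged when $B$ is
replaced by $-B$. By uniqueness, $f$ and $E$ are also unchanged, while $v$
and $w$ are interchanged. Let
$$\varrho=\sqrt{vw},\qquad\ell=\log(w/v).$$
Then $E=\int\varrho^2$ and
$$vZ_{\frac n2}w+wZ_{\frac n2}v=\operatorname{div}(\varrho^2x),\qquad
vZ_{\frac n2}w-wZ_{\frac n2}v=\varrho^2\,x\cdot\nabla\ell.$$
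Since $\log v=\log\varrho-\ell/2$ and $\log w=\log\varrho+\ell/2$, it
follows that
\begin{eqnarray*}
\int\big(v\log v\;Z_{\frac n2}w+w\log w\;Z_{\frac n2}v\big)
&=&\int\log\varrho\,\operatorname{div}(\varrho^2x)
-\frac12\int\varrho^2\ell\,x\cdot\nabla\ell\\
&=&\frac n2E-\frac12\int\varrho^2\ell\,x\cdot\nabla\ell.
\end{eqnarray*}
Together with (\ref{H}), this yields the exact formula
\begin{equation}
H(1,B)+H(1,-B)=\frac{1}{2E}\int vw\,\ell\,x\cdot\nabla\ell.\label{key}
\end{equation}

\medskip
\emph{Step 3:} The sign of (\ref{key}).
\medskip

Let $\xi=\frac{d}{dt}G_{tB}F|_{t=0}\in Y_{n-2}$. Differentiating
$L_{tB}G_{tB}F=F$ in the sense of distributions gives
$$-\Delta\xi=\tr(BD^2V)=-\Delta\tr(BD^2U).$$
Both $\xi$ and $\tr(BD^2U)$ vanish at infinity, so they coincide. Since
$f=F+O(|B|)$ in $X_{n+1}$, we obtain
$$w-v=(G_B-G_{-B})f=2\tr(BD^2U)+O(|B|^2)\qquad\mbox{in}\ Y_{n-2}.$$
By (\ref{ratio}),
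$$\ell=2(n-2)\frac{Bx\cdot x}{n+2|x|^2}+O(|B|^2)\qquad\mbox{in}\ Y_0.$$
Hence, uniformly in $x$,
$$\ell\,x\cdot\nabla\ell
=8n(n-2)^2\frac{(Bx\cdot x)^2}{(n+2|x|^2)^3}+O(|B|^3).$$
The mean of $(B\omega\cdot\omega)^2$ over the unit sphere is
$\frac{2|B|^2}{n(n+2)}$. Thus (\ref{key}) becomes
$$H(1,B)+H(1,-B)=2\kappa|B|^2+O(|B|^3),$$
where
$$\kappa=\frac{4(n-2)^2}{n+2}\,\Big(\int V^2\Big)^{-1}
\int\frac{|x|^4V^2}{(n+2|x|^2)^3}>0.$$
This identifies the Hessian of $H$ in $B$ at $(1,0)$. Recall that
$H(p,0)=0$ and $\nabla_BH(p,0)=0$. By Taylor's formula,
\begin{equation}
\begin{array}{rcl}
H(p,B)&=&|B|^2\big(\kappa+O(|B|+|p-1|)\big),\medskip\\
\frac{d}{dt}H(p,tB)\big|_{t=1}&=&|B|^2\big(2\kappa+O(|B|+|p-1|)\big).
\end{array}\label{taylor}
\end{equation}
The first line is (\ref{exp}). We fix $\delta$ so small that both
expressions are at least $\kappa|B|^2/2$ for $|p-1|<\delta$ and
$|B|<\delta$. Then $D>0$ whenever $p<1$ and $B\neq0$, which finishes the
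proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $B$ with $|B|=\delta/2$, and let $c=\min\{\delta,\kappa\delta^2/8\}$.
For $1-c<p<1$, the continuous function $t\mapsto D(p,q(p,tB))$ vanishes at
$t=0$ and is at least $c(1-p)$ at $t=1$. So it takes the value $D(p,q)$ at
some $t\in(0,1)$. Since $D$ is strictly decreasing in $q$, we have
$q=q(p,tB)$. Now take $A_1=I+tB$ and $A_2=I-tB$.
\end{proof}

\section{Failure of a priori estimates}

In this section we reverse the blow-up argument. We solve the Dirichlet
problem in the large domains $\Omega_R=R\Omega$ near the entire solution,
and then rescale. The exponents $p$ and $q=q(p,B)$ stay fixed, and the
role of the scalar unknown is played by the size $t$ of the anisotropy.

Let $f_*$ be the solution of (\ref{fix}) for $(p,B)$. On a small closed
ball $\mathcal B\subset X^e_{n+1}\times\R$ centered at $(f_*,1)$, define
$$\mathcal M(f,t)=\big(T(f,q,p,tB),\ \ t-f(0)+F(0)\big).$$
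Then $(f_*,1)$ is a fixed point of $\mathcal M$. Let $G^R_B$ be the
Dirichlet Green operator of $L_B$ in $\Omega_R$, with $G_B^Rg$ extended by
zero outside $\Omega_R$. It preserves even functions because
$\Omega=-\Omega$. Set
$$v^R=G^R_{-tB}f,\qquad u^R=G^R_{tB}\big((v^R)_+^p\big),\qquad
\mathcal M_R(f,t)=\big((u^R)^q,\ \ t-f(0)+F(0)\big).$$
By the $W^{2,s}$ estimates in $\Omega_R$, each $\mathcal M_R$ is
continuous and compact on $\mathcal B$.

\begin{lemma}\label{conv}
$\mathcal M_R\to\mathcal M$ uniformly on $\mathcal B$ as $R\to\infty$. In
particular, $\mathcal M$ is compact.
\end{lemma}

\begin{proof}
Let $g\in X_a$ with $a>2$, $a\neq n$. By the maximum principle,
$|G^R_{\pm tB}g|\leq G_{\pm tB}|g|$. The difference
$G_{\pm tB}g-G^R_{\pm tB}g$ solves the homogeneous equation in $\Omega_R$
and equals $G_{\pm tB}g$ outside $\Omega_R$, where $|x|\geq cR$. By Lemma
\ref{green} and the maximum principle again,
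\begin{equation}
\sup_{\R^n}|G_{\pm tB}g-G^R_{\pm tB}g|\leq CR^{2-\min\{a,n\}}\|g\|_a.
\label{diff}
\end{equation}
Let $u,v$ be as in (\ref{T}) with $B$ replaced by $tB$. Then
$$|v^R-v|\leq C\min\{R^{2-n},\jx^{2-n}\}.$$
Since $p<1$, for any fixed $a\in(2,\sigma)$ we get
$$|(v^R)_+^p-v^p|\leq C\min\{R^{-\sigma},\jx^{-\sigma}\}
\leq CR^{a-\sigma}\jx^{-a}.$$
Using Lemma \ref{green} and (\ref{diff}) once more, we find
$\sup|u^R-u|\to0$ and $0\leq u^R\leq C\jx^{2-\sigma}$, uniformly on
$\mathcal B$. By (\ref{size}), $(u^R)^q-u^q$ tends to $0$ uniformly and is
bounded in $X_{n+2}$. Hence it tends to $0$ in $X_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We claim that $I-\mathcal M'(f_*,1)$ is injective. Let $(h,s)$ be in its
kernel. Then the variation $(h,0)$ of $(f,q)$ solves the linearization of
(\ref{fix}) corresponding to the variation $sB$ of $B$. By Proposition
\ref{pro1}, this linearized problem has only one solution, namely the
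derivative of the implicit function. Its last component gives
$$s\,\frac{d}{dt}q(p,tB)\Big|_{t=1}=0.$$
Since $p\neq1$ and $B\neq0$, the second line of (\ref{taylor}) shows that
this derivative is not zero. So $s=0$, and then $h=0$. The claim is proved.

As $\mathcal M$ is compact and smooth, $(f_*,1)$ is an isolated fixed
point of Leray--Schauder index $\pm1$. By Lemma \ref{conv}, every small
ball around $(f_*,1)$ contains a fixed point of $\mathcal M_R$ when $R$ is
large. Thus there are $R_j\to\infty$ and fixed points $(f_j,t_j)$ of
$\mathcal M_{R_j}$ with $t_j\to1$.

We have $f_j=(u^{R_j})^q\geq0$ and $f_j(0)=F(0)>0$. By the strong maximum
principle, $v^{R_j}$ and $u^{R_j}$ are positive in $\Omega_{R_j}$. By
elliptic regularity they form a classical solution of the Dirichlet
problem there. Let
$$\alpha=\frac{2(p+1)}{pq-1},\qquad\beta=\frac{2(q+1)}{pq-1},$$
and
$$u_j(x)=R_j^\alpha u^{R_j}(R_jx),\qquad v_j(x)=R_j^\beta v^{R_j}(R_jx).$$
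Then $(u_j,v_j)$ solves (\ref{dir}), and
$u_j(0)=R_j^\alpha F(0)^{1/q}\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

The scheme is that of Section 2, now around the Aubin--Talenti bubble. The
first variation of $u/v$ is no longer explicit, and we replace the
explicit calculation by a monotonicity argument for an ordinary
differential equation.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $P_0=\frac{n+2}{n-2}$ and $W=(n(n-2))^{\frac{n-2}{4}}\jx^{2-n}$, so
that
$$-\Delta W=W^{P_0},\qquad W^{P_0-1}=n(n-2)\jx^{-4}.$$
For $P$ near $P_0$ put $p=(P+d)/2$ and $r=(P-d)/2$. Both are positive. We
proceed in three steps.

\medskip
\emph{Step 1:} Existence.
\medskip

For $f_1,f_2\in X^e_{n+1}$ near $W^{P_0}$, let $u=G_Bf_1$ and
$v=G_{-B}f_2$. Then $u,v\asymp\jx^{2-n}$. We solve
\begin{equation}
f_1=u^rv^p,\qquad f_2=u^pv^r,\qquad f_1(0)+f_2(0)=2W^{P_0}(0)\label{fix2}
\end{equation}
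for $(f_1,f_2,P)$. Since $P(n-2)$ is close to $n+2$, the right-hand sides
are smooth with values in $X^e_{n+1}$, as in Proposition \ref{pro1}. At
$B=0$, $f_1=f_2=W^{P_0}$ and $P=P_0$, the derivative in $(f_1,f_2,P)$ is a
compact perturbation of the identity.

Let $(h_1,h_2,\tau)$ be in its kernel. Then $k=G(h_1-h_2)$ satisfies
$$-\Delta k+dW^{P_0-1}k=0$$
and vanishes at infinity. Since $d\geq0$, we get $k=0$. So $h_1=h_2=:h$,
and
$$h=P_0W^{P_0-1}Gh+\tau W^{P_0}\log W,\qquad h(0)=0.$$
Multiply by $\zeta=Z_{\frac{n-2}{2}}W$, which satisfies
$G(P_0W^{P_0-1}\zeta)=\zeta$, and integrate. As in (\ref{trans}),
$$\int\zeta W^{P_0}\log W=\frac{n}{(P_0+1)^2}\int W^{P_0+1}>0,$$
so $\tau=0$. Lemma \ref{nondeg}, applied to $(Gh,Gh)$, gives $Gh=c\zeta$.
Then $h(0)=0$ gives $h=0$.

By the implicit function theorem, (\ref{fix2}) has a solution for small
$B$. We obtain $P=P(B)$ and a smooth positive solution $(u,v)$ of
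(\ref{sch}). They depend smoothly on $B$, with $u,v$ in $Y_{n-2}$, and
they equal $P_0$, $W$, $W$ at $B=0$.

\medskip
\emph{Step 2:} An identity for $P$.
\medskip

By (\ref{comm}) and (\ref{parts}),
$$\int f_1Z_{\frac{n-2}{2}}u=\int uZ_{\frac{n+2}{2}}f_1
=-\int f_1Z_{\frac{n-2}{2}}u.$$
So this integral vanishes, and likewise $\int f_2Z_{\frac{n-2}{2}}v=0$.
Write $u=\varrho e^\theta$, $v=\varrho e^{-\theta}$ and $\mu=1-d>0$. The
two identities read
$$\int\varrho^{P+1}e^{\pm\mu\theta}
\Big(x\cdot\nabla\log\varrho\pm x\cdot\nabla\theta+\frac{n-2}{2}\Big)=0.$$
We integrate the first term by parts and use $P+1-\mu=2p$. This gives
$$\Big(\frac{n}{P+1}-\frac{n-2}{2}\Big)\int\varrho^{P+1}e^{\pm\mu\theta}
=\pm\frac{2p}{P+1}\int\varrho^{P+1}e^{\pm\mu\theta}\,x\cdot\nabla\theta.$$
Adding the two equalities, we arrive at
\begin{equation}
\Big(\frac{n}{P+1}-\frac{n-2}{2}\Big)\int\varrho^{P+1}\cosh(\mu\theta)
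=\frac{2p}{P+1}\int\varrho^{P+1}\sinh(\mu\theta)\,x\cdot\nabla\theta.
\label{key2}
\end{equation}
Thus $P<P_0$ as soon as the integral on the right is positive.

\medskip
\emph{Step 3:} The sign of (\ref{key2}).
\medskip

Differentiate (\ref{sch}) with respect to $B$ at $B=0$ and subtract the
two equations. The terms coming from the variation of $P$ cancel. We find
$u-v=2\phi+O(|B|^2)$ in $Y_{n-2}$, where $\phi\in Y_{n-2}$ solves
$$-\Delta\phi+dW^{P_0-1}\phi=\tr(BD^2W)=n(n-2)\jx^{-4}W\,Bx\cdot x.$$
By the maximum principle, this equation has only one solution vanishing at
infinity. Write $x=s\omega$ with $s=|x|$. The function $B\omega\cdot\omega$
is a spherical harmonic with eigenvalue $2n$. Hence separation of
variables gives
$$\phi=Wg(s)\,B\omega\cdot\omega,\qquad
\theta=g(s)\,B\omega\cdot\omega+O(|B|^2)\quad\mbox{in}\ Y_0.$$
Here $g$ is bounded and independent of $B$. Since $\phi$ is smooth,
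$g=O(s^2)$ and $g'=O(s)$ at $s=0$. The equation for $g$ is
\begin{equation}
-\big(W^2s^{n-1}g'\big)'=W^2s^{n-1}
\Big(\frac{2n}{s^2}+\frac{(1+d)n(n-2)}{(1+s^2)^2}\Big)\big(\eta(s)-g\big),
\label{ode}
\end{equation}
where
$$\eta(s)=\frac{(n-2)s^4}{2(1+s^2)^2+(1+d)(n-2)s^2}.$$
Dividing the numerator and the denominator by $s^4$, we see that $\eta$ is
strictly increasing.

We claim that $g'\geq0$. Suppose not, and let $(s_1,s_2)$ be a maximal
interval on which $g'<0$. The function $J=W^2s^{n-1}g'$ vanishes at $s_1$
and is negative on $(s_1,s_2)$. So $J'(s_3)<0$ at some $s_3\in(s_1,s_2)$,
which means $\eta(s_3)>g(s_3)$ by (\ref{ode}). Since $\eta-g$ increases on
$(s_1,s_2)$, we have $J'<0$ on $(s_3,s_2)$. Therefore $J$ cannot return to
zero. Hence $s_2=\infty$ and $J\leq J(s_3)<0$ on $(s_3,\infty)$. It
follows that $g'\leq-cs^{n-3}$ for large $s$ with some $c>0$. This
contradicts the boundedness of $g$, and the claim is proved.

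Now $g(0)=0$, $g'\geq0$, and $g\not\equiv0$ by (\ref{ode}). Thus
$gg'\geq0$ and $gg'\not\equiv0$. Consequently
$$\int\varrho^{P+1}\sinh(\mu\theta)\,x\cdot\nabla\theta
=\frac{2\mu|B|^2}{n(n+2)}\int W^{P_0+1}\,|x|\,g(|x|)g'(|x|)+O(|B|^3)$$
is positive for all small $B\neq0$. By (\ref{key2}),
$p+r=P(B)<\frac{n+2}{n-2}$. Since $P(B)\to P_0>1$ as $B\to0$, Theorem
\ref{th3} follows.
\end{proof}

\begin{thebibliography}{MSS}

\bibitem[AS]{AS} S. N. Armstrong and B. Sirakov, Nonexistence of positive
supersolutions of elliptic equations via the maximum principle, Comm.
Partial Differential Equations 36 (2011), 2011--2047.

\bibitem[BE]{BE} G. Bianchi and H. Egnell, A note on the Sobolev
inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem[FF]{FF} D. G. de Figueiredo and P. Felmer, A Liouville-type
theorem for elliptic systems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21
(1994), 387--397.

\bibitem[FKP]{FKP} R. L. Frank, S. Kim and A. Pistoia, Non-degeneracy for
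the critical Lane--Emden system, Proc. Amer. Math. Soc. 149 (2021),
265--278.

\bibitem[FQ]{FQ} P. Felmer and A. Quaas, On critical exponents for the
Pucci's extremal operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
20 (2003), 843--865.

\bibitem[GS]{GS} B. Gidas and J. Spruck, Global and local behavior of
positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math.
34 (1981), 525--598.

\bibitem[GS1]{GS1} B. Gidas and J. Spruck, A priori bounds for positive
solutions of nonlinear elliptic equations, Comm. Partial Differential
Equations 6 (1981), 883--901.

\bibitem[KP]{KP} S. Kim and A. Pistoia, A perturbative approach to
non-degeneracy of the Lane--Emden system, arXiv:1907.11303.

\bibitem[Lin]{Lin} C.-S. Lin, A classification of solutions of a
conformally invariant fourth order equation in $\R^n$, Comment. Math.
Helv. 73 (1998), 206--231.

\bibitem[LW]{LW} G. Lu and J. Wei, On a Sobolev inequality with remainder
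terms, Proc. Amer. Math. Soc. 128 (2000), 75--84.

\bibitem[M1]{M1} E. Mitidieri, A Rellich type identity and applications,
Comm. Partial Differential Equations 18 (1993), 125--151.

\bibitem[M2]{M2} E. Mitidieri, Nonexistence of positive solutions of
semilinear elliptic systems in $\R^N$, Differential Integral Equations 9
(1996), 465--479.

\bibitem[M3]{M3} E. Mitidieri, The Lane--Emden conjecture via the Rellich
identity and De Giorgi--Stampacchia truncations, arXiv:2612.18920.

\bibitem[MSS]{MSS} A. Montaru, B. Sirakov and Ph. Souplet, Proportionality
of components, Liouville theorems and a priori estimates for
noncooperative elliptic systems, Arch. Ration. Mech. Anal. 213 (2014),
129--169.

\bibitem[MW]{MW} L. Mei and J. Wei, A proof of the fractional Lane--Emden
conjecture, arXiv:2610.10188.

\bibitem[O]{O} OpenAI, The subcritical H\'enon--Lane--Emden conjecture,
preprint, September 24, 2026, github.com/openai/math.

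\bibitem[PQS]{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet,
Singularity and decay estimates in superlinear problems via Liouville-type
theorems, I: Elliptic equations and systems, Duke Math. J. 139 (2007),
555--579.

\bibitem[QS]{QS} P. Quittner and Ph. Souplet, Symmetry of components for
semilinear elliptic systems, SIAM J. Math. Anal. 44 (2012), 2545--2559.

\bibitem[QuS]{QuS} A. Quaas and B. Sirakov, Existence and non-existence
results for fully nonlinear elliptic systems, Indiana Univ. Math. J. 58
(2009), 751--788.

\bibitem[S]{S} Ph. Souplet, The proof of the Lane--Emden conjecture in
four space dimensions, Adv. Math. 221 (2009), 1409--1427.

\bibitem[SZ]{SZ} J. Serrin and H. Zou, Non-existence of positive solutions
of Lane--Emden systems, Differential Integral Equations 9 (1996),
635--653.

\bibitem[SZ1]{SZ1} J. Serrin and H. Zou, Existence of positive solutions
of the Lane--Emden system, Atti Sem. Mat. Fis. Univ. Modena 46 (1998),
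suppl., 369--380.

\end{thebibliography}
\end{document}
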